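\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cla}{{\cal A}}
\newcommand{\clb}{{\cal B}}
\newcommand{\clc}{{\cal C}}
\newcommand{\cle}{{\cal E}}
\newcommand{\clh}{{\cal H}}
\newcommand{\clk}{{\cal K}}
\newcommand{\clm}{{\cal M}}
\newcommand{\cln}{{\cal N}}
\newcommand{\cls}{{\cal S}}
\newcommand{\clu}{{\cal U}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\begin{center}
{\large\bf Quantum Groups of Orientation-preserving Isometries\\ without a Twisted Volume Form}
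\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bhowmick and Goswami attached a quantum isometry group to a spectral triple of compact type after fixing a weight on the whole of $\clb(\clh)$. We prove that, for every such triple, it is enough to fix a faithful normal state on the weak closure of the algebra. The corresponding category of unitary representations has a universal object exactly when the triple is multiplicity free. No state has to be fixed for commutative triples, for their Rieffel deformations, or for tracial triples with no one-parameter group of inner isometries. On a connected spin manifold, every quantum family of isometries acts classically and preserves the volume. In general the state cannot be omitted, even for connected triples, and it is undecidable whether it can be omitted for a given finite dimensional triple.
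\end{abstract}

{\bf Mathematics Subject Classification}: Primary 58B32, Secondary 46L67, 46L87.

{\bf Key words and phrases}: compact quantum group, quantum isometry group, spectral triple, Woronowicz characters.

\section{Introduction}

Wang \cite{wang} showed that a finite dimensional $C^*$-algebra has a quantum automorphism group once a faithful state is fixed, and that for a matrix algebra the state cannot be dispensed with. Goswami \cite{goswami} brought this idea to noncommutative geometry by means of a Laplacian. Bhowmick and Goswami \cite{BG} then gave a definition for an arbitrary spectral triple $(\cla^\infty,\clh,D)$ of compact type. They consider the category $\bQ'$ of compact quantum groups with a unitary representation on $\clh$ which commutes with $D$ and whose adjoint action preserves $\clm=(\cla^\infty)''$. Their main theorem provides a universal object in the subcategory $\bQ'_R$ of objects preserving a given `twisted volume form' $\Tr(R\,\cdot)$.

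This volume form lives on $\clb(\clh)$, and it prescribes an invariant state on the matrix algebra of each eigenspace of $D$. A volume form in the usual sense, like the state in Wang's theorem, is a functional on the algebra alone. The other general existence results known to us also need extra structure. In \cite[\S 2.4]{BG} it is a cyclic and separating eigenvector with further properties. In \cite{real} it is a real structure which the action has to preserve. In \cite{BS} and \cite{chanvalon} it is a state, together with an invariant filtration of the algebra or an equivariant antilinear operator.

Our main result, Theorem \ref{main}, makes no assumption on the triple. For every faithful normal state $\varphi$ on $\clm$ there is a largest compact quantum group $QISO^+_\varphi(D)$ acting faithfully on $\clm$ by orientation-preserving isometries which preserve $\varphi$. The category $\bQ'_\varphi$ of all $\varphi$-preserving objects has a universal object if and only if the joint commutant of $\cla^\infty$ and $D$ is commutative. Every $\bQ'_R$ is contained in some $\bQ'_\varphi$, whereas the objects of $\bQ'_\varphi$ need not share any $R$. The proof reduces the statement to the theorem of \cite{BG} in two steps. We first construct a common invariant state on the algebra generated by $\clm$ and $D$, and then replace each representation by another unitary implementing the same action.

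We next ask when $\varphi$ can be omitted as well. The standard obstruction is $M_n(\IC)$ with $D=I$, where all the classical isometries are inner. For a class of triples which we call tracial, we show that inner isometries are the only possible obstruction: if there is no one-parameter group of them, then $QISO^+(D)$ exists with no choice at all (Theorem \ref{tracial}). This covers every commutative spectral triple. The proof rests on Theorem \ref{inner}, which extends the result of Huang \cite{huang} that a faithful action preserving a faithful trace is of Kac type.

For a connected spin manifold more is true. Every quantum family of isometries, with no coproduct and no continuity assumed, acts through a commutative algebra and preserves the volume (Theorem \ref{classical}). Thus the main theorem of \cite{BG} holds there with its volume hypothesis deleted. For isometric $C^*$-actions of compact quantum groups, commutativity is the theorem of Goswami and Joardar \cite{GJ}, extended in \cite{smooth} and \cite{CG}. Our proof is independent of these papers and uses Egorov's theorem.

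One would like existence without a state for all connected triples, or at least an effective test for it. We show that both hopes fail, already in finite dimensions.

The plan of the paper is as follows. Section 2 contains the definitions, the main theorem, and a necessary and sufficient condition for $\bQ'$ to have a universal object. Section 3 deals with tracial triples. Section 4 treats classical manifolds and the two negative results, and Section 5 treats Rieffel deformations.

We end with a remark on terminology. In \cite{BG} the universal object of $\bQ'$ is written $\widetilde{QISO^+}(D)$, and $QISO^+(D)$ is the part of it which acts faithfully on the algebra. The latter has a universal property of its own (Definition \ref{cover}) and can exist when the former does not, so we keep the two questions apart. As in \cite{BG}, the actions are on $\clm$. They need not be $C^*$-actions, see \cite{counter}.

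\section{Existence of the quantum isometry group relative to a state}

\subsection{Quantum families and their coefficient algebras}

Throughout, $(\cla^\infty,\clh,D)$ is a spectral triple of compact type, with $\cla^\infty$ unital and $\clh$ separable. The eigenspaces of $D$ are denoted by $V_\lambda$ and the projections onto them by $P_\lambda$. We write $\cle_D$ for the linear span of the spaces $P_\lambda\clb(\clh)P_\mu$, and put
$$\clm=(\cla^\infty)'',\qquad \cln=(\clm\cup\{P_\lambda\}_\lambda)'',\qquad \cln_\lambda=P_\lambda\cln P_\lambda .$$
The triple is {\it irreducible} if $\cln'=\IC$, and {\it multiplicity free} if $\cln'$ is commutative. Let $G$ be the group of unitaries which commute with $D$ and normalize $\clm$. It is closed in the product of the unitary groups of the $V_\lambda$, hence compact.

We treat odd triples. In the even case one requires the elements of $G$ and the unitaries $U$ below to commute with the grading, and adds the grading to the generators of $\cln$. The proofs are the same. We abbreviate `compact quantum group' to CQG.

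\begin{dfn}[\cite{BG}]
A quantum family of orientation-preserving isometries, or simply a family, is a pair $(\cls,U)$ with the following properties. The algebra $\cls$ is a separable unital $C^*$-algebra, and $U$ is a unitary multiplier of $\clk(\clh)\ot\cls$ commuting with every $P_\lambda\ot1$. Moreover $\alpha_U(x):=U(x\ot1)U^*$ satisfies $(\id\ot\omega)\alpha_U(a)\in\clm$ for all $a\in\cla^\infty$ and all states $\omega$ on $\cls$.
\end{dfn}

Families form a category $\bQ$, whose morphisms are the unital $*$-homomorphisms $\Phi$ with $(\id\ot\Phi)(U)=U'$. The category $\bQ'$ consists of the families in which $\cls$ is a CQG and $U$ is a representation, with morphisms respecting the coproducts. Universal means initial. Whenever $\cls$ is represented on a Hilbert space $K$, the map $\alpha_U$ is normal, and it sends $\clm$ into $\clm\bar\ot\clb(K)$ and $\cln$ into $\cln\bar\ot\clb(K)$.

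An operator $x$ is {\it fixed} if $\alpha_U(x)=x\ot1$. A functional $\psi$ is {\it preserved} if $(\psi\ot\id)\alpha_U=\psi(\cdot)1$ on its domain. Let $R=\bigoplus R_\lambda$ with $R_\lambda$ positive and invertible on $V_\lambda$, and let $\tau_R=\Tr(R\,\cdot)$ on $\cle_D$. We denote by $\bQ_R$ and $\bQ'_R$ the full subcategories of objects preserving $\tau_R$. For a normal state $\varphi$ on $\clm$ we define $\bQ_\varphi$ and $\bQ'_\varphi$ in the same way.

\begin{thm}[{\cite[\S 2.2]{BG}}]\label{BG}
The category $\bQ_R$ has a universal object. It is a CQG, and it is also universal in $\bQ'_R$.
\end{thm}

As remarked in \cite{BG}, this needs no relation between $R$ and $\cla^\infty$. If $c_\lambda>0$ are chosen so that $\varphi=\sum c_\lambda\Tr(R_\lambda P_\lambda\,\cdot)$ is a state, then $\varphi$ is faithful and normal, and $\bQ'_R\subseteq\bQ'_\varphi$.

The {\it coefficient algebra} $\clc(U)\subseteq\cls$ is the $C^*$-algebra generated by the elements $(\omega\ot\id)\alpha_U(a)$, where $a\in\cla^\infty$ and $\omega\in\clb(\clh)_*$. For an object of $\bQ'$ it is the Woronowicz subalgebra which acts faithfully.

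\begin{lmma}\label{coeff}
For any family, $\alpha_U$ maps $P_\lambda\cln P_\mu$ into $P_\lambda\cln P_\mu\ot\clc(U)$. Consequently $(\omega\ot\id)\alpha_U(x)\in\clc(U)$ for all $x\in\cln$ and $\omega\in\clb(\clh)_*$.
\end{lmma}

\begin{pf}
The first assertion is clear for the elements $P_\lambda aP_\mu$ with $a\in\cla^\infty$, hence for their products. These products span a weakly dense subalgebra of $\cln$, which therefore contains each finite dimensional corner $P_\lambda\cln P_\mu$. For the second assertion, approximate $\omega$ in norm by functionals supported on finitely many corners.
\end{pf}

\begin{dfn}\label{cover}
A family $U_0$ covers a family $U$ if there is a $*$-homomorphism $\clc(U_0)\to\clc(U)$ sending $(\omega\ot\id)\alpha_{U_0}(a)$ to $(\omega\ot\id)\alpha_U(a)$ for all $a$ and $\omega$. If some object $U_0$ of $\bQ'$ covers all objects of $\bQ'$, we say that $QISO^+(D)$ exists and put $QISO^+(D)=\clc(U_0)$. We define $QISO^+_\varphi(D)$ in the same way from $\bQ'_\varphi$.
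\end{dfn}

The homomorphism is unique and surjective, and between CQG's it intertwines the coproducts. So these quantum groups are unique up to isomorphism. A universal object covers all objects, so the definition agrees with that of \cite{BG} whenever the latter applies. By the proof of Lemma \ref{coeff}, the homomorphism also matches the coefficients of all $x\in\cln$. In particular, if $U_0$ covers $U$, then $U$ preserves every normal state on $\clm$ that $U_0$ preserves.

The next lemma uses Brown's algebra \cite{brown} in the manner of So\l tan \cite{soltan}. It shows that the non-existence pointed out in \cite[\S 2.2]{BG} occurs only for $\bQ'$, and never for $\bQ$.

\begin{lmma}\label{univ}
Each of $\bQ$, $\bQ_\varphi$ and $\bQ_\varphi\cap\bQ_R$ has a universal object $(\clu,u)$, with a coassociative coproduct satisfying $(\id\ot\Delta)(u)=u_{12}u_{13}$. The morphism to any object which belongs to $\bQ'$ intertwines the coproducts. In the third case $(\clu,\Delta)$ is a CQG.
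\end{lmma}

\begin{pf}
Start with the universal unital $C^*$-algebra generated by the entries of unitary matrices $u_\lambda$ of size $\dim V_\lambda$, and put $u=\bigoplus u_\lambda$. A unital homomorphism defined on this algebra gives a family exactly when it annihilates the elements
$$(\omega\ot\id)\big([\alpha_u(a),y\ot1]\big),\qquad a\in\cla^\infty,\ y\in\clm',\ \omega\in\clb(\clh)_* .$$
The family preserves $\varphi$ exactly when the homomorphism also annihilates $(\varphi\ot\id)\alpha_u(a)-\varphi(a)1$ for $a\in\clm$, where $\varphi$ is extended normally to $\clb(\clh)$. Preservation of $\tau_R$ is expressed in the same way. The quotient $\clu$ by the relevant elements is therefore universal.

Each of the three categories is closed under the operation $(U,U')\mapsto U_{12}U'_{13}$, since the adjoint action of this unitary is $(\alpha_U\ot\id)\alpha_{U'}$. Universality now gives $\Delta$. Coassociativity and the assertion on morphisms are checked on the generators. In the third case $\clu$ is a quotient of the CQG of Theorem \ref{BG} by a map intertwining the coproducts, so it inherits the two density conditions.
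\end{pf}

We now recall some representation theory from \cite{woro} and \cite{NT}. Let $\cls$ be a CQG with Haar state $h$, dense Hopf $*$-algebra $\cls_0$ and Woronowicz characters $f_z$. For each class of irreducible representations choose a unitary matrix $v=(v_{ij})$ with $f_z(v_{ij})=\delta_{ij}r_j^z$, where $r_j>0$. Then $\sum r_j=\sum r_j^{-1}=:d_v$, and
\begin{equation}\label{orth}
h(v_{ij}^*v_{i'j'})=\frac{\delta_{ii'}\delta_{jj'}}{r_id_v},\qquad
h(v_{i'j'}v_{ij}^*)=\frac{\delta_{ii'}\delta_{jj'}r_j}{d_v}.
\end{equation}
Both pairings vanish between inequivalent representations.

For an object $U$ of $\bQ'$ put $\rho=\bigoplus\rho_\lambda=(\id\ot f_1)(U)$ and $E_U=(\id\ot h)\alpha_U$. The map $E_U$ is a normal conditional expectation onto the fixed operators, and it leaves $\clm$, $\cln$ and $\cln_\lambda$ invariant. By the invariance of $h$, a normal functional on one of these algebras, or on $\clb(V_\lambda)$, is preserved if and only if it is $E_U$-invariant. It follows from (\ref{orth}) that $U$ preserves $\tau_\rho$ (see \cite{rmp}). Hence $U$ preserves a faithful normal state on $\clb(\clh)$ of the form
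\begin{equation}\label{phiU}
\varphi_U=\sum_\lambda c_\lambda\Tr(\rho_\lambda P_\lambda\,\cdot),\qquad c_\lambda>0 .
\end{equation}
In particular $E_U$ is faithful.

Passing to the reduced version of $\cls$ changes neither $\rho$ nor $E_U$, and makes $\alpha_U|_\clm$ a von Neumann algebraic action. For this action, a {\it $v$-multiplet} is a tuple $(a_j)$ in $\clm$ with $\alpha_U(a_j)=\sum_ia_i\ot v_{ij}$. The entries of all multiplets span a weakly dense unital $*$-subalgebra $\clm_0$ of $\clm$ (\cite{podles}, \cite{boca}, \cite{decommer}).

\begin{lmma}\label{theta}
For every object of $\bQ'$ and every $t\in\IR$ we have $\rho^{it}\in G$. The automorphism $\theta_t={\rm Ad}\,\rho^{it}$ of $\clm$ satisfies $\theta_t(a_j)=r_j^{it}a_j$ on multiplets.
\end{lmma}

\begin{pf}
Multiply the relation defining a multiplet by $P_\lambda$ on the left and $P_\mu$ on the right. This gives an identity in $\cle_D\ot_{\rm alg}\cls_0$. Applying the $*$-character $f_{it}$, we get $\rho^{it}a_j\rho^{-it}=r_j^{it}a_j$. So $\rho^{it}$ normalizes $\clm_0$, and hence $\clm$.
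\end{pf}

We shall use one example repeatedly. Let $u_q$ be the fundamental representation of $SU_q(2)$, where $0<q\le1$. It is irreducible, so its adjoint action preserves exactly one state on $M_2(\IC)$, and the eigenvalues of this state have ratio $q^2$. Thus
\begin{equation}\label{suq}
\mbox{for $q\ne q'$, no state on $M_2(\IC)$ is preserved by both $u_q$ and $u_{q'}$.}
\end{equation}

\subsection{From invariant states on $\clm$ to invariant states on $\cln$}

We take a limit of convolution powers, as in the construction of the Haar state. The universal algebra of $\bQ_\varphi$ need not be a CQG, but we need invariance of the limit only on its coefficient algebra.

\begin{ppsn}\label{extend}
Let ${\bf X}$ be a nonempty class of objects of $\bQ'$, any finitely many of which preserve a common faithful normal state on $\clm$. Then all members of ${\bf X}$ preserve one faithful normal state $\psi$ on $\cln$, which satisfies $\psi(x)=\sum_\lambda\psi(P_\lambda xP_\lambda)$.
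\end{ppsn}

\begin{pf}
It suffices to find, for each $\lambda$, a faithful state $\psi_\lambda$ on $\cln_\lambda$ preserved by all of ${\bf X}$. We can then take $\psi=\sum c_\lambda\psi_\lambda(P_\lambda\cdot P_\lambda)$ with $c_\lambda>0$ and $\sum c_\lambda=1$.

Fix $\lambda$. The functionals on $\cln_\lambda$ preserved by a given object form a subspace of a finite dimensional space. So there are $U_1,\dots,U_r\in{\bf X}$ such that any functional on $\cln_\lambda$ preserved by these is preserved by all of ${\bf X}$. Let $\varphi$ be a faithful normal state on $\clm$ preserved by $U_1,\dots,U_r$, with GNS space $L^2(\clm)$ and cyclic vector $\Omega$. Let $(\clu,u)$ be the universal object of $\bQ_\varphi$, and write $\alpha=\alpha_u$. The Haar states of the $U_i$ pull back to states $h_i$ on $\clu$ with $h_i*h_i=h_i$. Put $\nu=\frac1r\sum h_i$, and let $\eta$ be a weak-$*$ cluster point of the convolution powers $\nu^{*m}$. We claim that
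\begin{equation}\label{absorb}
\eta*h_i=\eta\quad\mbox{on }\clc(u),\qquad i=1,\dots,r .
\end{equation}

Let $\omega$ be a state on $\clu$, given by a unit vector $\zeta$ in a representation on $K$. As $\varphi$ is preserved, the formula $W(a\Omega\ot\xi)=\alpha(a)(\Omega\ot\xi)$ defines an isometry $W$ of $L^2(\clm)\ot K$. Let $C_n(\omega)$ be the compression of $W_{1,n+1}\cdots W_{n,n+1}$ to $L^2(\clm)^{\ot n}\ot\zeta$. It is a contraction. Its matrix coefficient from $\bigotimes a_j\Omega$ to $\bigotimes b_j\Omega$ is
\begin{equation}\label{moments}
\omega(w_{b_1,a_1}\cdots w_{b_n,a_n}),\qquad\mbox{where } w_{b,a}=(\varphi(b^*\cdot)\ot\id)\alpha(a).
\end{equation}
So $C_n(\omega)$ depends only on $\omega$, and the dependence is affine and weakly continuous. For the tensor product of two representations of $\clu$, formed with $\Delta$, the isometry is $W_{12}W'_{13}$, because $(\id\ot\Delta)\alpha=(\alpha\ot\id)\alpha$. Since operators on disjoint legs commute, we obtain $C_n(\omega*\omega')=C_n(\omega)C_n(\omega')$.

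Each $C_n(h_i)$ is thus a contractive idempotent, that is, an orthogonal projection. The powers of their average converge strongly to the projection onto the intersection of their ranges. This projection is $C_n(\eta)$, and so $C_n(\eta*h_i)=C_n(\eta)$. By (\ref{moments}), the states $\eta*h_i$ and $\eta$ agree on all products of the elements $w_{b,a}$. Since $\varphi$ is faithful, the functionals $\varphi(b^*\cdot)$ are norm dense in $\clm_*$. Hence these products span a dense subspace of $\clc(u)$, which proves (\ref{absorb}).

Consider the unital positive map $E=(\id\ot\eta)\alpha$ on $\cln_\lambda$. By Lemma \ref{coeff} and (\ref{absorb}), $E\circ E_{U_i}=E$. Moreover $E$ is a cluster point of the powers of $\frac1r\sum E_{U_i}$, so $E(x)=x$ whenever $x$ is fixed by all the $U_i$. Let ${\rm tr}$ be the normalized trace of $\clb(V_\lambda)$, and put $\psi_\lambda={\rm tr}\circ E$. This state is preserved by each $U_i$.

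It remains to show that the support $s$ of $\psi_\lambda$ is $P_\lambda$. Let $s_i$ be the support of the restriction of $\psi_\lambda$ to $E_{U_i}(\cln_\lambda)$. Then $\psi_\lambda(x^*x)=0$ if and only if $E_{U_i}(s_ix^*xs_i)=0$, and by faithfulness of $E_{U_i}$ this means $xs_i=0$. Hence $s=s_i$, so $s$ is fixed by every $U_i$. Therefore ${\rm tr}(P_\lambda-s)=\psi_\lambda(P_\lambda-s)=0$.
\end{pf}

\subsection{Changing the implementing unitary, and the main theorem}

The algebra $\cln$ contains finite rank projections with sum $1$. Hence
$$\clh=\bigoplus_k\clh_k\ot\IC^{m_k},\qquad \cln=\prod_k\clb(\clh_k)\ot1,\qquad \cln'=\prod_k1\ot M_{m_k}(\IC),$$
with all $m_k$ finite. Let $z_k$ be the minimal central projections. For each $\lambda$, only finitely many of the products $z_kP_\lambda$ are nonzero.

The following lemma describes the orbits of De Commer, Kasprzak, Skalski and So\l tan \cite{DKSS} in our setting. We include a proof.

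\begin{lmma}\label{orbits}
For an object $U$ of $\bQ'$, the indices $k$ split into finite sets, called orbits, such that $(z_k\ot1)\alpha_U(z_l)\ne0$ exactly when $k$ and $l$ lie in the same orbit.
\end{lmma}

\begin{pf}
Represent $\cls$ faithfully. We first show that the central support $c$ of a fixed projection $p\in\cln$ is fixed. For a unitary $w\in\cln$ we have $\alpha_U(wpw^*)=\alpha_U(w)(p\ot1)\alpha_U(w)^*\le c\ot1$. So $\alpha_U(c)\le c\ot1$. The faithful map $\varphi_U\ot\id$ annihilates the difference, so equality holds.

Let $s_l$ be the support of $E_U(z_l)$. A fixed projection $p$ satisfies $pz_l=0$ if and only if $pE_U(z_l)p=0$. Hence $s_l$ is the smallest fixed projection above $z_l$. The central support of $1-s_l$ is fixed and orthogonal to $z_l$, so it equals $1-s_l$, and $s_l$ is central. If $c\le s_l$ is a fixed central projection, then $z_l$ lies under $c$ or under $s_l-c$, so $c$ is $s_l$ or $0$. Thus any two of the $s_l$ are equal or orthogonal.

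Define the orbit of $l$ to be $\{k:z_k\le s_l\}$. It is finite, because $s_l$ lies under the central support of any $P_\lambda$ with $P_\lambda z_l\neq0$. If $z_k\le s_l$, then $z_kE_U(z_l)\ne0$, and so $(z_k\ot1)\alpha_U(z_l)\neq0$. Otherwise this product vanishes, since $\alpha_U(z_l)\le s_l\ot1$.
\end{pf}

Give $\cln'$ the trace $\sum_km_k\Tr_{m_k}$. The matrix units of the $k$-th block, divided by $\sqrt{m_k}$, form as $k$ varies an orthonormal family $(b_j)$. Define
$$T(x)=\sum_jb_jxb_j^*,\qquad x\in\cle_D .$$
The sum is finite, and on the $k$-th block $T$ is the normalized partial trace over $\IC^{m_k}$. So $T$ is a faithful positive map into $\cln\cap\cle_D$, and it commutes with left and right multiplication by the $P_\lambda$. Let $\psi$ be a faithful normal state on $\cln$ with $\psi=\sum\psi(P_\lambda\cdot P_\lambda)$. Then there is a unique $R=\bigoplus R_\lambda$, with each $R_\lambda$ positive and invertible, such that
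\begin{equation}\label{defR}
\tau_R=\psi\circ T .
\end{equation}

\begin{lmma}\label{implement}
Let $(\cls,U)$ be an object of $\bQ'$ which preserves $\psi$.\\
(a) There is a family $(\cls',U')$ in $\bQ_R$ with $\cls\subseteq\cls'$ and $\alpha_{U'}=\alpha_U$ on $\cln$.\\
(b) If the triple is multiplicity free, then $U$ itself preserves $\tau_R$.
\end{lmma}

\begin{pf}
(a) Represent $\cls$ faithfully, with infinite multiplicity, on a separable Hilbert space $K$. For each orbit $O$ consider the algebra $\bigoplus_{k\in O}M_{m_k}(\IC)$ with the above trace, which is the trace of its regular representation. Its quantum automorphism group acts on it ergodically. This is proved in \cite{banica} when the dimension is at least $4$, and in smaller dimensions the action is that of a symmetric group. Represent this quantum group also on $K$, faithfully and with infinite multiplicity.

The direct sum of these actions is a normal unital homomorphism $\beta:\cln'\to\cln'\bar\ot\clb(K)$. As the trace is preserved, $\beta(b_j)=\sum_ib_i\ot w_{ij}$, where $(w_{ij})$ is a direct sum of finite unitary matrices. If $k$ and $l$ are in the same orbit, then the Haar state sends $(z_l\ot1)\beta(z_k)$ to a positive multiple of $z_l$, by ergodicity. So $(z_l\ot1)\beta(z_k)\ne0$ exactly when $k$ and $l$ are in the same orbit.

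We now have two commuting pairs of normal representations of $(\cln,\cln')$ on $\clh\ot K$:
$$(x,y)\mapsto(x\ot1,\beta(y))\qquad\mbox{and}\qquad(x,y)\mapsto(\alpha_U(x),y\ot1).$$
Each pair is a direct sum of multiples of the irreducible pairs on $\clh_l\ot\IC^{m_k}$. By the preceding paragraph and Lemma \ref{orbits}, in both cases the multiplicity is $\aleph_0$ if $k$ and $l$ are in the same orbit, and $0$ otherwise. So there is a unitary $U'$ on $\clh\ot K$ such that
$$U'(x\ot1)=\alpha_U(x)U',\qquad U'\beta(y)=(y\ot1)U'\qquad(x\in\cln,\ y\in\cln').$$
It commutes with each $P_\lambda\ot1$, because $P_\lambda$ is fixed. Let $\cls'\subseteq\clb(K)$ be generated by $\cls$ and the matrix entries of $U'$. Then $(\cls',U')$ is a family, and $\alpha_{U'}=\alpha_U$ on $\cln$. For $x\in\cle_D$,
\begin{align*}
(T\ot\id)\alpha_{U'}(x)&=U'\Big(\sum_j\beta(b_j)(x\ot1)\beta(b_j)^*\Big)U'^*\\
&=U'\Big(\sum_{i,i'}b_ixb_{i'}^*\ot\sum_jw_{ij}w_{i'j}^*\Big)U'^*=\alpha_U(T(x)).
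\end{align*}
Applying $\psi\ot\id$, we see that $U'$ preserves $\tau_R$.

(b) Here $\cln=\{z_k\}'$ and $T(x)=\sum z_kxz_k$. So $R_\lambda\in\cln_\lambda$, and $\tau_R=\psi$ on $\cln_\lambda$. By Lemma \ref{theta}, $\rho^{it}$ normalizes $\cln$ and hence permutes the $z_k$. By continuity in $t$ it commutes with them. Thus $x=\rho_\lambda^{-1}R_\lambda$ belongs to $\cln_\lambda$. Since $E_U$ is a conditional expectation preserving $\tau_\rho$, for $y\in\clb(V_\lambda)$ we have
$$\tau_R(y)=\tau_\rho(xy),\qquad \tau_R(E_U(y))=\tau_\rho(E_U(x)y).$$
These agree for $y\in\cln_\lambda$, which forces $E_U(x)=x$. Hence they agree for all $y\in\clb(V_\lambda)$. The corners $P_\lambda\clb(\clh)P_\mu$ with $\lambda\ne\mu$ are invariant and $\tau_R$ vanishes on them, so $U$ preserves $\tau_R$.
\end{pf}

\begin{thm}\label{main}
Let $(\cla^\infty,\clh,D)$ be any spectral triple of compact type, and let $\varphi$ be any faithful normal state on $(\cla^\infty)''$.\\
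(a) The compact quantum group $QISO^+_\varphi(D)$ exists.\\
(b) The category $\bQ'_\varphi$ has a universal object if and only if the triple is multiplicity free.
\end{thm}

\begin{pf}
Let $\psi$ be given by Proposition \ref{extend} for ${\bf X}=\bQ'_\varphi$, and define $R$ by (\ref{defR}). Let $U_0$ be the universal object of $\bQ_\varphi\cap\bQ_R$. By Lemma \ref{univ} it is an object of $\bQ'_\varphi$.

Take any object $U$ of $\bQ'_\varphi$. The family $U'$ of Lemma \ref{implement}(a) belongs to $\bQ_\varphi\cap\bQ_R$, so there is a morphism from $U_0$ to $U'$. Since $\alpha_{U'}=\alpha_U$ on $\clm$, its restriction to $\clc(U_0)$ shows that $U_0$ covers $U$. This proves (a). If the triple is multiplicity free, then $\bQ'_\varphi\subseteq\bQ'_R$ by Lemma \ref{implement}(b), so $U_0$ is universal in $\bQ'_\varphi$.

Suppose finally that some $m_k\ge2$. Let $U_q$ be $1\ot u_q$ on $\clh_k\ot\IC^2\subseteq\clh_k\ot\IC^{m_k}$, and trivial on the orthogonal complement. It fixes every element of $\cln$, so it belongs to $\bQ'_\varphi$. A universal object would preserve a faithful normal state on $\clb(\clh)$ by (\ref{phiU}), and every $U_q$ would then preserve the same state. Restricting to $1\ot M_2(\IC)$, we contradict (\ref{suq}).
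\end{pf}

\begin{rmrk}
{\rm Faithfulness of $\varphi$ is needed. For $M_3(\IC)$ acting on $\IC^3$ with $D=I$, all the objects $u_q\oplus1$ preserve the third vector state. By (\ref{phiU}) and (\ref{suq}), no object covers two of them.}
\end{rmrk}

\subsection{Universal objects when no state is fixed}

\begin{crlre}\label{criterion}
For a spectral triple of compact type the following are equivalent.\\
(i) $QISO^+(D)$ exists.\\
(ii) Any two objects of $\bQ'$ preserve a common faithful normal state on $\clm$.\\
(iii) $\bQ'=\bQ'_\varphi$ for some faithful normal state $\varphi$ on $\clm$.\\
The category $\bQ'$ has a universal object if and only if these conditions hold and the triple is multiplicity free.
\end{crlre}

\begin{pf}
If $U_0$ covers all objects, then they all preserve the restriction of $\varphi_{U_0}$ to $\clm$. So (i) implies (ii). Assume (ii). By Theorem \ref{main}(a) any two objects are covered by a third, and by induction so are any finitely many. Finitely many objects therefore preserve a common faithful normal state on $\clm$, and Proposition \ref{extend} gives (iii). The remaining assertions follow from Theorem \ref{main}.
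\end{pf}

\begin{crlre}
If the eigenvectors belonging to simple eigenvalues of $D$ form a separating set for $\clm$, then $QISO^+(D)$ exists. If in addition one of them is cyclic for $\cln$, then $\bQ'$ has a universal object.
\end{crlre}

\begin{pf}
Every family preserves the vector state of such an eigenvector. A convex combination of all these states, with nonzero weights, is faithful on $\clm$. An operator in $\cln'$ acts as a scalar on such an eigenvector, so it is a scalar if the eigenvector is cyclic. Now apply Corollary \ref{criterion}.
\end{pf}

In \cite[\S 2.4]{BG} existence is obtained from a single cyclic and separating eigenvector $\xi$ of this kind, under the further assumption that all eigenvectors of $D$ lie in $\cla^\infty\xi$.

\section{Automatic preservation of a volume form}

\subsection{Woronowicz characters and inner automorphisms}

Part (a) of the next theorem is a form of Huang's result \cite{huang}. The description of the modular operator in Step 1 is standard (compare \cite{boca}), and so is the convexity argument in Step 4 (compare \cite{christensen}).

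\begin{thm}\label{inner}
Let $U$ be an object of $\bQ'$ which preserves a faithful normal state $\varphi$ on $\clm$, and let $\theta_t$ be as in Lemma \ref{theta}.\\
(a) If $\varphi$ is a trace, then $\theta_t=\id$ for all $t$.\\
(b) If $\varphi\ge\tau$ for some faithful normal trace $\tau$ on $\clm$, not necessarily normalized, then every $\theta_t$ is an inner automorphism of $\clm$.
\end{thm}

\begin{pf}
We may assume that $\cls$ is reduced. Let $\Omega$ and $\Omega_h$ be the GNS vectors of $\varphi$ and $h$, and let $\nabla$ be the modular operator of $\varphi$.

{\it Step 1: the modular operator.} For two $v$-multiplets $a$ and $b$, the relation $\varphi=(\varphi\ot h)\alpha_U$ and (\ref{orth}) give
$$\varphi(a_j^*b_l)=\frac{\delta_{jl}}{d_v}\sum_ir_i^{-1}\varphi(a_i^*b_i),\qquad
\varphi(b_la_j^*)=\frac{\delta_{jl}\,r_j}{d_v}\sum_i\varphi(b_ia_i^*).$$
Both pairings vanish for multiplets of inequivalent types. The first formula identifies $L^2(\clm,\varphi)$ with $\bigoplus_v\IC^{\dim v}\ot K_v$, where $K_v$ is the completed space of $v$-multiplets and $a_j\Omega=e_j\ot a$. The space $\clm_0\Omega$ is a core for $\nabla^{1/2}$, and $\|\nabla^{1/2}x\Omega\|^2=\varphi(xx^*)$. So the second formula shows that
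$$\nabla=\bigoplus_v{\rm diag}(r_j)\ot F_v$$
for some positive nonsingular operators $F_v$. Put $\Theta=\bigoplus_v{\rm diag}(r_j)\ot1$. Then $\Theta^{it}x\Omega=\theta_t(x)\Omega$, and in particular $\varphi$ is $\theta$-invariant.

If $\varphi$ is a trace, then $\nabla=1$. For each $v$ that occurs, the $r_j$ are then all equal, and they equal $1$ because $\sum r_j=\sum r_j^{-1}$. This proves (a).

{\it Step 2: a uniform bound on the spectral tails of $\Theta$.} Assume $\varphi\ge\tau$. By averaging over the closure of $\{\rho^{it}\}$ in $G$, we may assume that $\tau$ is $\theta$-invariant. Then $\varphi=\tau(k\,\cdot)$, where $k\ge1$ is a $\theta$-invariant operator affiliated with $\clm$. We identify $L^2(\clm,\varphi)$ with $L^2(\clm,\tau)$ by $x\Omega=xk^{1/2}$. Then $\nabla^{it}\xi=k^{it}\xi k^{-it}$, and $\Theta^{it}$ is the extension of $\theta_t$ to $L^2(\clm,\tau)$.

The isometry $Z:x\Omega\mapsto\alpha_U(x)(\Omega\ot\Omega_h)$ satisfies
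$$Z(e_j\ot\zeta)=\sum_ie_i\ot\zeta\ot v_{ij}\Omega_h,\qquad \zeta\in K_v .$$
On $L^2(\clm)\ot L^2(\cls,h)$ let $A=\log\nabla\ot1$. Let $L_1$ and $L_2$ act on the second factor, multiplying $v_{ij}\Omega_h$ by $\log r_i$ and $\log r_j$ respectively. These three self-adjoint operators commute strongly, and
\begin{equation}\label{intertwine}
Z\Theta^{it}=e^{itL_2}Z,\qquad Z\nabla^{it}=e^{it(A-L_1+L_2)}Z .
\end{equation}
By (\ref{orth}), the modular operator of $\varphi\ot h$ is $e^{A+L_1+L_2}$.

Let $x\in\clm$ with $\|x\|\le1$, and let $\mu$ be the joint spectral measure of $(A,L_1,L_2)$ in the vector $Zx\Omega$. Then
$$\int e^{A+L_1+L_2}d\mu=(\varphi\ot h)\alpha_U(xx^*)\le1,\qquad
\int e^{A-L_1+L_2}d\mu=\varphi(xx^*)\le1 .$$
By the Cauchy--Schwarz inequality, $\int e^{A+L_2}d\mu\le1$. Hence $\mu(A+L_2>c)\le e^{-c}$ for $c>0$.

Let $p_c$ be the spectral projection of $k$ for $[1,e^c]$. Right multiplication by $p_c$ on $L^2(\clm)$ is a projection which commutes with $A$ and with $\alpha_U(x)$. On its range $A\ge-c$, because $k\ge1$. Therefore $\mu(A<-c)\le\|k^{1/2}(1-p_c)\|_2^2=\varphi(1-p_c)$. Let $Q_c$ be the spectral projection of $\log\Theta$ for $(2c,\infty)$. By (\ref{intertwine}),
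\begin{equation}\label{tail}
\|Q_c(xk^{1/2})\|_2^2=\mu(L_2>2c)\le e^{-c}+\varphi(1-p_c)=:\epsilon(c)^2 .
\end{equation}
Here $\epsilon(c)$ is independent of $x$, and tends to $0$ as $c\to\infty$.

{\it Step 3: uniform continuity.} Applying (\ref{tail}) to the contraction $xk^{-1/2}$, we get $\|Q_cx\|_2\le\epsilon(c)$. The map $x\mapsto x^*$ is an antiunitary of $L^2(\clm,\tau)$ commuting with $\Theta^{it}$. So the same bound holds for the spectral projection of $\log\Theta$ for $(-\infty,-2c)$. It follows that
$$\delta(t):=\sup_{\|x\|\le1}\|\theta_t(x)-x\|_2\le2c|t|+4\epsilon(c).$$
Thus $\delta(t)\to0$ as $t\to0$.

{\it Step 4: innerness.} Consider the $L^2$-closed convex hull of the elements $\theta_t(w)w^*$, with $w$ unitary in $\clm$. It lies in $\clm$, and it is invariant under the isometries $y\mapsto\theta_t(w)yw^*$. Its element $y$ of least norm therefore satisfies $\theta_t(x)y=yx$ for all $x\in\clm$. Also $\|y-1\|_2\le\delta(t)$.

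Both $y^*y$ and $yy^*$ are central. So the polar part $y_0$ of $y$ is a unitary of $\clm z$ for a central projection $z$, and
$$\theta_t(x)z=y_0xy_0^*,\qquad \tau(1-z)\le\delta(t)^2 .$$
In particular $\theta_t(z)\ge z$, and equality holds because $\tau$ is invariant. Hence $\theta_t$ restricts to an inner automorphism of $\clm z$.

Apply this to $t/n$ and take $n$-th powers. We find central projections $z_n$ with $\tau(1-z_n)\to0$ such that $\theta_t$ restricts to an inner automorphism of each $\clm z_n$. Make the $z_n$ disjoint and add the implementing unitaries. This shows that $\theta_t$ is inner.
\end{pf}

\subsection{Tracial spectral triples}

\begin{dfn}
The triple is tracial if for each nonzero $a\in\clm$ there are a finite sum $P$ of the projections $P_\lambda$ and a normal trace $\tau\le\Tr(P\,\cdot)$ on $\clm$ with $\tau(a^*a)>0$. An inner flow is a continuous one-parameter subgroup of $G$ which acts on $\clm$ nontrivially and by inner automorphisms.
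\end{dfn}

Commutative triples are tracial, since each $\Tr(P_\lambda\,\cdot)$ is itself a trace on $\clm$.

Triples built on a module of `spinors' in the following way are also tracial. Let $\tau$ be a faithful trace on the norm closure $\cla$ of $\cla^\infty$. Suppose that $\clh$ is the completion, for the inner product $\tau((\cdot|\cdot))$, of a full left Hilbert $\cla$-module in which the eigenvectors of $D$ span a dense subspace. Then finitely many $\xi_i$ in this span satisfy $\sum(\xi_i|\xi_i)\ge1$, so that $\tau(a^*a)\le\sum\|a\xi_i\|^2$. Thus $\tau$ extends to a normal trace on $\clm$ dominated by a multiple of some $\Tr(P\,\cdot)$. The extension is faithful, because $\|a\xi\|^2\le\|(\xi|\xi)\|\,\tau(a^*a)$ for $\xi$ in the module.

\begin{lmma}\label{kac}
Suppose that $\theta_t=\id$ for every object of $\bQ'$ and every $t$. Then $QISO^+(D)$ exists. If the triple is irreducible, then $\bQ'=\bQ'_I$.
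\end{lmma}

\begin{pf}
Let $U$ be an object of $\bQ'$. By hypothesis $\rho^{it}\in\cln'$. In the irreducible case $\rho$ is therefore a scalar, and $U$ preserves $\tau_I$.

In general, the restriction of $\alpha_U$ to $\cln_\lambda$ preserves $\tau_\rho$. So it defines a finite dimensional unitary representation $W$ on $L^2(\cln_\lambda,\tau_\rho)$, which implements $\alpha_U$ on the operators of left multiplication. The operator $(\id\ot f_{it})(W)$ is the map $x\mapsto\rho^{it}x\rho^{-it}$, which is the identity. Hence $\alpha_W$ preserves the ordinary trace. This means that $U$ preserves the functional which sends $x\in\cln_\lambda$ to the trace of the linear map $y\mapsto xy$ on $\cln_\lambda$. This functional is positive, faithful and independent of $U$. A weighted sum over $\lambda$ gives a faithful normal state on $\cln$ preserved by all objects, and Corollary \ref{criterion} applies.
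\end{pf}

\begin{thm}\label{tracial}
For a tracial spectral triple of compact type with no inner flow, $QISO^+(D)$ exists. The category $\bQ'$ has a universal object if and only if the triple is multiplicity free. If the triple is irreducible, then $\bQ'=\bQ'_I$.
\end{thm}

\begin{pf}
Let $U$ be an object of $\bQ'$. The state $\varphi_U$ dominates a positive multiple of every trace occurring in the definition of a tracial triple. Since $\clh$ is separable, countably many of these traces are jointly faithful. A weighted sum of them is a faithful normal trace dominated by $\varphi_U$. By Theorem \ref{inner} every $\theta_t$ is inner, so $\theta_t=\id$ by hypothesis. Now use Lemma \ref{kac} and Corollary \ref{criterion}.
\end{pf}

\begin{crlre}\label{comm}
The conclusions of Theorem \ref{tracial} hold for every spectral triple of compact type over a commutative algebra.
\end{crlre}

\begin{rmrk}
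{\rm We do not know whether the first assertion of Theorem \ref{tracial} holds for triples which are not tracial. The hypothesis on inner flows cannot be dropped, by Proposition \ref{connected} below.}
\end{rmrk}

\section{Examples and computations}

\subsection{Classical manifolds}

\begin{thm}\label{classical}
Let $X$ be a closed connected Riemannian manifold of positive dimension. Let $D$ be a self-adjoint operator of Dirac type on a Hermitian bundle over $X$, and let $\cla^\infty=C^\infty(X)$.\\
(a) For every family $(\cls,U)$ in $\bQ$, the algebra $\clc(U)$ is commutative.\\
(b) If $D$ is the Dirac operator on the spinors of a spin structure, then $\bQ=\bQ_I$. Hence $\bQ$ and $\bQ'$ have a common universal object. Moreover $QISO^+(D)=C(G/\IT)$, where $G/\IT$ is the group of isometries of $X$ implemented by unitaries commuting with $D$.
\end{thm}

\begin{pf}
(a) Let $\cls\subseteq\clb(K)$, and let $f\in C^\infty(X)$ be real. For a normal state $\omega$ on $\clb(K)$, put $f_\omega=(\id\ot\omega)\alpha_U(f)\in L^\infty(X)$. Since $U$ commutes with $D$,
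$$\|e^{itD}f_\omega e^{-itD}-f_\omega\|\le\|e^{itD}fe^{-itD}-f\|\le|t|\,\|df\|_\infty .$$
So $[D,f_\omega]$, which is Clifford multiplication by the distribution $df_\omega$, has norm at most $\|df\|_\infty$. Thus $f_\omega$ has a representative with Lipschitz constant at most $\|df\|_\infty$ (see \cite[VI.1]{connes}). Define self-adjoint operators $F(x)\in\clb(K)$ by $\omega(F(x))=f_\omega(x)$. Then $F$ is Lipschitz in norm, and $\alpha_U(f)=F\in C(X)\ot\clb(K)$. The algebra $\clc(U)$ lies in the $C^*$-algebra generated by the values of these functions. Let $F'=\alpha_U(f')$ be another of them.

Let $\Psi$ be the norm closure of the classical pseudodifferential operators of order zero. The principal symbol extends to a $*$-homomorphism $\sigma$ on $\Psi$ with kernel $\clk(\clh)$. For a unit covector $\xi$, let $\gamma_\xi$ be the geodesic it determines. Egorov's theorem (for bundles, see \cite{JS}) says that $f^t=e^{it|D|}fe^{-it|D|}$ lies in $\Psi$ and has the scalar symbol $\xi\mapsto f(\gamma_\xi(t))$. By linearity and continuity, $F^t=({\rm Ad}\,e^{it|D|}\ot\id)(F)$ lies in $\Psi\ot\clb(K)$, and
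$$(\sigma\ot\id)(F^t)(\xi)=1\ot F(\gamma_\xi(t)).$$

The commutator $[f^t,f']$ has zero symbol, so it is compact. Since $U$ is a multiplier of $\clk(\clh)\ot\cls$ and commutes with $|D|$,
$$[F^t,F']=\alpha_U([f^t,f'])\in\clk(\clh)\ot\clb(K).$$
Applying $\sigma\ot\id$, we see that $F(\gamma_\xi(t))$ commutes with $F'(\gamma_\xi(0))$. Any two points of $X$ are joined by a geodesic, so (a) follows.

(b) An element of $\cln'$ is a measurable endomorphism of the spinor bundle which commutes with Clifford multiplication. It is therefore a function, and it is constant because it commutes with $D$. So $\cln=\clb(\clh)$, and Lemma \ref{coeff} gives $\alpha_U(\cle_D)\subseteq\cle_D\ot_{\rm alg}\clc(U)$.

Let $\chi$ be a character of $\clc(U)$. Then $(\id\ot\chi)\alpha_U$ is a $*$-endomorphism of $\cle_D$ fixing the $P_\lambda$. For each finite sum $P$ of the $P_\lambda$ it restricts to an automorphism of the matrix algebra $\clb(P\clh)$. Hence it equals ${\rm Ad}\,g$ for a unitary $g$ commuting with $D$, and it preserves the trace. By (a) the characters separate $\clc(U)$, so $U$ preserves $\tau_I$. Thus $\bQ=\bQ_I$, and Theorem \ref{BG} applies.

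Extending $\chi$ to a state on $\cls$, we see that $g\clm g^*\subseteq\clm$. A closed subsemigroup of a compact group is a group, so $g\in G$. Conversely each $g\in G$ gives a family $(\IC,g)$, hence a character of the universal object. Two elements of $G$ give the same character of $QISO^+(D)$ exactly when they differ by an element of $\cln'=\IC$. So the spectrum of $QISO^+(D)$ is $G/\IT$. This group acts on $X$ by isometries, by Connes' distance formula.
\end{pf}

\subsection{A connected triple with no quantum isometry group}

Call a triple {\it connected} if the only elements of $\clm$ commuting with $D$ are the scalars. Let $V$ be a finite dimensional Hilbert space with a unit vector $e$. Let $\Sigma$ be the partial isometry of $V\ot V$ which sends $\xi\ot e$ to $e\ot\xi$ and vanishes on $V\ot e^\perp$. In matrix units for an orthonormal basis beginning with $e_0=e$,
\begin{equation}\label{swap}
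\Sigma+\Sigma^*=2e_{00}\ot e_{00}+\sum_{j\ne0}(e_{0j}\ot e_{j0}+e_{j0}\ot e_{0j}).
\end{equation}
If $x\ot1$ or $1\ot x$ commutes with this operator, then $x$ commutes with all $e_{0j}$ and $e_{j0}$, so $x$ is a scalar.

\begin{ppsn}\label{connected}
Let $V=\IC^2\oplus\IC e$. The triple $(\clb(V)\ot1,\,V\ot V,\,\Sigma+\Sigma^*)$ is connected, irreducible and tracial, but $QISO^+(D)$ does not exist.
\end{ppsn}

\begin{pf}
It is connected and irreducible by (\ref{swap}), and every finite dimensional triple is tracial. Put $v=u_q\oplus1$. The representation $v_{13}v_{23}$ commutes with $\Sigma$ and induces $\alpha_v$ on $\clb(V)\ot1$, so it is an object of $\bQ'$. By (\ref{suq}), two different values of $q$ violate condition (ii) of Corollary \ref{criterion}.
\end{pf}

\subsection{Existence is undecidable}

Van Dobben de Bruyn and Slofstra \cite{DS} have used the word problem to show that many properties of quantum automorphism groups of graphs are undecidable. For spectral triples, the existence of the quantum group is itself undecidable.

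\begin{thm}
No algorithm decides whether $QISO^+(D)$ exists for a finite dimensional, multiplicity free spectral triple given by matrices over $\mathbb{Z}[i]$. The same holds for the existence of a universal object in $\bQ'$.
\end{thm}

\begin{pf}
By Corollary \ref{criterion} the two questions are equivalent. Fix a finitely presented torsion-free group $\Lambda$ with unsolvable word problem \cite{CM}. Given a word, add generators for the identity, for the inverses of the generators, and for the initial segments of the word and of the relators. This produces effectively a finite presentation of $\Lambda$ whose relations all have the form $ab=c$. Its generating set $S$ contains two distinct symbols $e$ and $w$, representing the identity and the given word.

Let $V=\IC^2\oplus\IC^S$, and identify each $s\in S$ with its basis vector. Let ${\cal T}$ consist of the following operators on $V\ot V$:
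\begin{itemize}
\item $p\ot p'$, where $p$ and $p'$ run over the projections onto $\IC^2$ and the lines $\IC s$;
\item the partial isometry $\Sigma$;
\item the rank one operator $|c\ot e\rangle\langle a\ot b|$, for each relation $ab=c$;
\item the partial isometry $w\ot\xi\mapsto{\rm diag}(1,-1)\xi\ot w$, with initial space $w\ot\IC^2$.
\end{itemize}
List the operators $t+t^*$ and $i(t-t^*)$, $t\in{\cal T}$, as $N_1,\dots,N_r$. Put
$$\cla^\infty=\clb(V)\ot\IC^r,\qquad \clh=(V\ot\IC^r)\oplus(V\ot V\ot\IC^r).$$
In each summand $\clb(V)$ acts on the first factor and $\IC^r$ acts diagonally on the last. Let $D=D_1\oplus D_2$, where
$$D_2=\sum_kN_k\ot e_{kk}+\sum_{k<r}1\ot(e_{k,k+1}+e_{k+1,k}),\qquad D_1=\sum_k(n+k)\,1\ot e_{kk},$$
and $n>\|D_2\|$ is an integer.

An element of $\cln'$ respects the two summands. On the first it lies in $1\ot\IC^r$. On the second it commutes with the $e_{kk}$, hence with the blocks of $D_2$. So there it has the form $1\ot x\ot1$, with $1\ot x$ commuting with (\ref{swap}), and it is a scalar. Thus the triple is multiplicity free.

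We now determine the actions of the objects $U$ of $\bQ'$. On the first summand, $U$ commutes with the spectral projections $1\ot e_{kk}$ of $D_1$. As $\cla^\infty$ acts faithfully there, these elements of $\cla^\infty$ are fixed. On the second summand $U$ therefore commutes with the $e_{kk}$ and with $D_2$. So it consists of $r$ copies of a representation $W$ on $V\ot V$ which commutes with ${\cal T}$, and $\alpha_W$ preserves $\clb(V)\ot1$.

The line spanned by $e\ot e$ carries a group-like unitary $g$. Replacing $U$ by $U(1\ot g^*)$, which does not change $\alpha_U$, we may assume that $g=1$. Since $W$ commutes with $\Sigma$, it restricts to the same representation $v$ on $V\ot e$ and on $e\ot V$. Restriction to $V\ot e$ shows that $\alpha_W$ induces $\alpha_v$ on $\clb(V)\ot1$. Thus $W$ and $v_{13}v_{23}$ implement the same map on $\clb(V)\ot1$ and agree on the cyclic subspace $e\ot V$. Hence $W=v_{13}v_{23}$, and $U$ acts by $\alpha_v$ on each of the $r$ summands of $\cla^\infty$.

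Commutation with ${\cal T}$ now says that $v=u\oplus\bigoplus_{s\in S}g_s$, where $u$ is two dimensional, the unitaries $g_s$ satisfy the relations of $\Lambda$, and
\begin{equation}\label{sign}
g_wu_{ij}=(-1)^{i-j}u_{ij}g_w .
\end{equation}
Conversely, every such representation $v$ of a CQG gives an object of $\bQ'$, namely the sum of $r$ copies of $v$ and $r$ copies of $v_{13}v_{23}$.

Suppose that $w$ is trivial in $\Lambda$. Then $g_w=1$, and (\ref{sign}) makes $v$ diagonal. So every object preserves the usual trace of $\cla^\infty$, and $QISO^+(D)$ exists.

Suppose that $w$ is nontrivial, hence of infinite order. Let $\cls_q$ be the quotient of $C(SU_q(2))*C^*(\Lambda)$ by (\ref{sign}), with $u=u_q$. These relations say that a scalar matrix intertwines two representations, so $\cls_q$ is a CQG (see \cite{free}) and gives an object of $\bQ'$. Choose $\varepsilon:\Lambda\to\{\pm1\}$ with $\varepsilon(wx)=-\varepsilon(x)$, and view it as a multiplication operator on $\ell^2(\Lambda)$. With $\lambda$ the left regular representation, the assignment
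$$u_{ij}\mapsto u_{ij}\ot\varepsilon^{i-j},\qquad g_s\mapsto1\ot\lambda_s$$
defines a homomorphism from $\cls_q$ to $C(SU_q(2))\ot\clb(\ell^2(\Lambda))$. It shows that $C(SU_q(2))$ embeds in $\cls_q$. By (\ref{suq}), two different values of $q$ violate condition (ii) of Corollary \ref{criterion}.

So $QISO^+(D)$ exists if and only if the given word is trivial in $\Lambda$.
\end{pf}

\section{$QISO^+$ of deformed commutative triples}

In the deformation theorem of \cite[\S5]{BG}, the statement without a volume form assumes that $\bQ'$ has a universal object both before and after deformation. We show that this assumption always holds when the undeformed triple is commutative and irreducible.

\begin{lmma}\label{torus}
Suppose that $G$ has a connected abelian subgroup ${\sf T}$ such that every ${\sf T}$-invariant normal state on $\clm$ is a trace. Then $\theta_t=\id$ for every object of $\bQ'$.
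\end{lmma}

\begin{pf}
In a compact connected group, the maximal connected abelian subgroups are all conjugate \cite[Theorem 9.32]{HM}. So $\{\rho^{it}\}$ commutes with $g{\sf T}g^*$ for some $g\in G$. By (\ref{phiU}), the state $\varphi_U\circ{\rm Ad}\,g$ is ${\sf T}$-invariant. Hence $\varphi_U$ is a trace on $\clm$, and Theorem \ref{inner}(a) applies.
\end{pf}

We recall the setting of \cite[\S5]{BG}, which follows \cite{rieffel} and \cite{CL}. A torus acts on $\cla$, and $\cla^\infty$ is the algebra of smooth vectors. The action is implemented by a continuous representation $(g_u)_{u\in\IR^n}$ which factors through a covering torus and commutes with $D$. An operator $x$ has {\it degree} $l$ if $g_uxg_u^*=e^{2\pi i\,l\cdot u}x$ for all $u$. For a real skew-symmetric matrix $J$, the deformed algebra $\cla_J^\infty$ is densely spanned by the operators $\pi_J(a)=ag_{Jl}$, where $a\in\cla^\infty$ has degree $l$.

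\begin{thm}
If $\cla^\infty$ is commutative, then $QISO^+(\cla_J^\infty,\clh,D)$ exists for every $J$. If moreover the undeformed triple is irreducible, then so is the deformed one, and for both of them $\bQ'$ equals $\bQ'_I$ and has a universal object. This applies to every Connes--Landi deformation of a connected spin manifold, and in particular to all noncommutative tori.
\end{thm}

\begin{pf}
Let $a,b\in\cla^\infty$ have degrees $l,l'$. An invariant functional vanishes on $\pi_J(a)\pi_J(b)$ and on $\pi_J(b)\pi_J(a)$ unless $l'=-l$. In that case $g_{Jl}$ commutes with $a$ and $b$, because $l\cdot Jl=0$, and both products equal $ab$. So every invariant normal state on $(\cla_J^\infty)''$ is a trace. Lemmas \ref{torus} and \ref{kac} give the first assertion.

The joint commutant of $\cla_J^\infty$ and $D$ is invariant under the torus, so its homogeneous elements span a weakly dense subspace. Let $y$ be such an element, of degree $l'$, and put $y_0=yg_{Jl'}$. For $a$ of degree $l$, skew-symmetry gives
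$$0=[\pi_J(a),y]=e^{2\pi i\,l'\cdot Jl}\,[a,y_0]\,g_{J(l-l')} .$$
So $y_0$ commutes with $\cla^\infty$ and with $D$. If the undeformed triple is irreducible, then $y_0$ is a scalar. Either $y=0$, or $l'=0$ and $y=y_0$ is a scalar. Thus the deformed triple is irreducible. The remaining assertions follow from Lemma \ref{kac} and Theorem \ref{BG}. The triple of a connected spin manifold is irreducible by the proof of Theorem \ref{classical}(b).
\end{pf}

\end{document}
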